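\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\tD}{{\tilde D}}
\newcommand\rank{\operatorname{rank}}
\newcommand{\nobf}{\noindent\bf}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Minors and triangular factorizations for \\
quadriculated disks and even plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saldanha and Tomei factored the black-to-white matrix of a quadriculated
disk as $L\tD U$, with all entries in $\{0,1,-1\}$.
We show that $L^{-1}$ and $U^{-1}$ can be required to have such entries too,
along with every minor taken from the first $k$ rows or the first $k$ columns.
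This holds, with suitable signs, for all plane bipartite graphs
whose interior degrees are even and at least $4$.
If degree $2$ is also allowed, we still obtain the original factorization,
and all minors of order equal to the rank are $0$, $1$ or $-1$.
As an application, the nonzero eigenvalues of a quadriculated disk
with $N$ squares have absolute value at least $(N/2)^{-3/2}$;
the exponent is optimal.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite connected simple bipartite graph drawn in the plane,
with $b \ge 1$ black and $w \ge 1$ white vertices.
Vertices on the outer face are \textit{boundary} vertices
and the others are \textit{interior}.
We call $G$ \textit{even} if all its interior vertices have even degree.
Give signs to the edges so that their product along
each bounded face of length $2k$ is $(-1)^k$.
The \textit{black-to-white matrix} $B_G$ is the $b \times w$ matrix
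whose $(i,j)$ entry is the sign of the edge joining the $i$-th black vertex
to the $j$-th white vertex, or $0$ if there is no such edge.
The bounded faces give a basis of the cycle space modulo $2$,
so such signs exist and $B_G$ is well defined
up to changing signs of rows and columns.
If all bounded faces have length divisible by $4$,
we take every sign to be $+1$ and $B_G$ is the usual $0$-$1$ matrix.

The main example comes from a \textit{quadriculated disk} $\Delta$,
a closed disk glued edge to edge from finitely many squares,
four of them around each interior vertex.
Its \textit{dual graph} has a vertex for each square
and an edge for each shared side.
The bounded faces of this graph have length $4$
and its interior vertices have degree $4$;
we write $B_\Delta$ for its matrix.
Deift and Tomei \cite{DT} proved that $\det B_\Delta \in \{0,1,-1\}$ when $b = w$.
Call a matrix \textit{ternary} if its entries lie in $\{0,1,-1\}$.
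The strongest refinement known to us is the main theorem of \cite{ST}.

\begin{theo}[Saldanha--Tomei]
\label{theo:ST}
The squares of a quadriculated disk $\Delta$ with $b, w \ge 1$
can be labeled so that $B_\Delta = L \tD U$, where
$L$ and $U$ are ternary invertible lower and upper triangular matrices and
$\tD$ is an identity matrix with zero rows and columns inserted.
\end{theo}

We strengthen the conclusion and weaken the hypothesis.
Write $[k] = \{1, \ldots, k\}$, and let $A[X,Y]$ be the submatrix of $A$
with rows in $X$ and columns in $Y$.
A minor $\det A[X,Y]$ of order $k$ is a \textit{flag minor}
if $X = [k]$ or $Y = [k]$; the other set is arbitrary.
Let $\tD_r$ be the matrix, of size determined by the context, with ones in positions
$(1,1), \ldots, (r,r)$ and zeros elsewhere.

\begin{theo}
\label{theo:flag}
Let $G$ be an even graph with no interior vertex of degree $2$,
for instance the dual graph of a quadriculated disk, and let $r = \rank B_G$.
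The vertices can be labeled so that:
\begin{enumerate}[\rm (a)]
\item every flag minor of $B_G$ is $0$, $1$ or $-1$,
and the leading principal minors of orders $1, \ldots, r$ are nonzero;
\item $B_G = L \tD_r U$, where $L$ is lower triangular, $U$ is upper triangular and
the four matrices $L$, $U$, $L^{-1}$, $U^{-1}$ are ternary.
\end{enumerate}
\end{theo}

The bound on the inverses does not follow from Theorem \ref{theo:ST},
since the inverse of a ternary triangular matrix may have exponentially large entries.
As an illustration, label the $3 \times 4$ rectangle as below,
with numbers for black squares and letters for white ones
(blank entries are zero):
{\small
\[
\begin{array}{|c|c|c|c|}
\hline 4&F&6&E\\ \hline D&3&C&5\\ \hline 1&A&2&B\\ \hline
\end{array}
\qquad
B_\Delta =
\begin{pmatrix}
1&&&&&\\ 1&1&&&&\\ 1&&1&&&\\ &&&1&&\\ &1&&1&1&\\ &&1&&1&1
\end{pmatrix}
\begin{pmatrix}
1&&&1&&\\ &1&1&-1&&\\ &&1&&&1\\ &&&1&&1\\ &&&&1&-1\\ &&&&&1
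\end{pmatrix},
\]
\[
B_\Delta^{-1} =
\begin{pmatrix}
1&&&-1&&1\\ &1&-1&1&&\\ &&1&&&-1\\ &&&1&&-1\\ &&&&1&1\\ &&&&&1
\end{pmatrix}
\begin{pmatrix}
1&&&&&\\ -1&1&&&&\\ -1&&1&&&\\ &&&1&&\\ 1&-1&&-1&1&\\ &1&-1&1&-1&1
\end{pmatrix}.
\]
}%
The $(3,3)$ entry of $B_\Delta^{-1}$ is $2$, so
Theorem \ref{theo:flag}(a) cannot be extended to all minors.

The conclusion of Theorem \ref{theo:ST} itself needs nothing but parity.

\begin{theo}
\label{theo:even}
Let $G$ be any even graph and let $r = \rank B_G$.
\begin{enumerate}[\rm (a)]
\item The vertices can be labeled so that $B_G = L \tD_r U$, where
$L$ and $U$ are ternary invertible lower and upper triangular matrices.
\item Every $r \times r$ minor of $B_G$ is $0$, $1$ or $-1$.
\end{enumerate}
\end{theo}

The same methods keep the nonzero spectrum away from the origin.

\begin{theo}
\label{theo:gap}
Let $\Delta$ be a quadriculated disk with $N$ squares.
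Every nonzero eigenvalue $\lambda$ of the adjacency matrix of its dual graph satisfies
$|\lambda| \ge (N/2)^{-3/2}$.
The exponent $3/2$ cannot be lowered, even for rectangles.
\end{theo}

In Section \ref{sect:maps} we find a large family of submatrices
whose rank does not depend on the field, and deduce Theorem \ref{theo:even}(b).
In Section \ref{sect:peel} we prove Theorem \ref{theo:flag}
by removing pairs of adjacent vertices from the outside in,
without leaving that family.
Theorem \ref{theo:even}(a) is proved in Section \ref{sect:contract},
which ends with examples showing the role of parity.
Section \ref{sect:gap} treats eigenvalues.
The proofs do not use Theorem \ref{theo:ST}.

Several ideas come from earlier work.
Barkley and Liu \cite{BL} described the kernel modulo $2$ by billiard paths,
for the graphs they call inner semi-Eulerian.
Our Lemma \ref{lemma:rank} is a signed version of their correspondence,
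valid over all fields and for submatrices.
The same alternating signs appear, with Alexander numberings,
in the region choice matrices of link diagrams \cite{Ka}.
Kernels over arbitrary fields are studied in \cite{TV} for rectangles and,
by means of Theorem \ref{theo:ST}, in \cite{H} for Young diagrams.
The contractions of Section \ref{sect:contract} are a one-vertex form of
the cut-and-paste of \cite{ST}; related moves modulo $2$ appear in \cite{BL}.
We do not know whether Theorem \ref{theo:flag} remains true
when interior vertices of degree $2$ are allowed.

\section{Alternating maps}
\label{sect:maps}

A \textit{map} $\Gamma$ is a finite directed graph drawn in the sphere,
possibly disconnected and with multiple edges,
with a distinguished vertex $o$, the \textit{root}.
The other vertices are colored black or white.
Each edge either joins a black vertex to a white one, or joins a colored vertex
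to the root, in which case it is a \textit{leg}.
An edge of the first kind has sign $+1$ if it points from black to white
and $-1$ otherwise.
For a black vertex $\beta$ and a white vertex $\omega$,
let $K_\Gamma(\beta,\omega)$ be the sum of the signs of the edges joining them.

The map \textit{alternates} at a vertex if the edges there, in cyclic order,
point alternately in and out; the degree is then even.
It is \textit{alternating} if it alternates at all colored vertices.
Such orientations go back to Tutte \cite{Tu}.
Exchanging the colors and reversing all edges transposes $K_\Gamma$,
so statements about maps remain true with the colors exchanged.

\begin{lemma}
\label{lemma:signs}
Suppose that the interior black vertices of $G$ have even degree.
By placing a root in the outer face, adding legs and orienting the edges,
one can turn $G$ into a map $\Gamma$ which alternates at every black vertex
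and for which $K_\Gamma$ equals $B_G$ up to signs of rows and columns.
If $G$ is even, $\Gamma$ can be chosen to be alternating.
\end{lemma}

{\nobf Proof:}
Add a leg at each black vertex of odd degree,
and orient the edges alternately around each black vertex.
If $G$ is even, add instead a leg at every vertex of odd degree.
Then all degrees are even, including that of the root,
so the faces can be shaded in checkerboard fashion.
Orient each edge so that the shaded face is on its left.

In both cases, the walk around a bounded face of $G$ of length $2k$
makes $k$ visits to black vertices, and at each visit
it arrives and leaves along edges of opposite signs.
The product of the signs is therefore $(-1)^k$, as in the definition of $B_G$.
\qed

A set $Z$ of vertices of one color is \textit{peripheral} if each $z \in Z$
begins a chain $z = z_0, z_1, \ldots, z_m = o$ in $Z \cup \{o\}$
whose consecutive terms lie on a common face.
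We use this term for $G$ too, thinking of $o$ as a point of the outer face.
Thus any set of boundary vertices of one color is peripheral.
Legs cut the outer face of $G$ into pieces which all touch $o$,
so a set which is peripheral in $G$ remains so in the map of Lemma \ref{lemma:signs}.

\begin{lemma}
\label{lemma:rank}
Let $\Gamma$ alternate at every black vertex.
Let $X$ be any set of black vertices, and let $Y$ be a set of white vertices
whose complement $Z$ among the white vertices is peripheral.
Then $K_\Gamma[X,Y]$ has the same rank over all fields.
In particular, if $|X| = |Y|$ then its determinant is $0$, $1$ or $-1$.
\end{lemma}

{\nobf Proof:}
Delete the black vertices outside $X$ and the legs at white vertices.
Faces can only merge, so the hypotheses are preserved.
Discard also the isolated black vertices, which give zero rows.
Now $X$ is the set of all black vertices and every edge has exactly one black end.

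In each face, draw a star joining a new vertex
to the elements of $Z \cup \{o\}$ on that face, if there are any.
Since $Z$ is peripheral, the union of these stars is connected
and contains $Z \cup \{o\}$.
Keep only a spanning tree $T$ of this union,
orient it arbitrarily, and let $\Gamma^+ = \Gamma \cup T$.

Fix a field $\FF$.
A row vector $y \in \FF^X$ defines a flow on $\Gamma$,
in which each edge with black end $\beta$ carries $y(\beta)$.
By alternation, this flow is conserved at the black vertices.
Its net inflow at a white vertex $\omega$ is $(yK_\Gamma)(\omega)$.
Hence $y K_\Gamma[X,Y] = 0$ if and only if
the flow is conserved at every vertex outside $T$.
As $T$ is a tree and the net inflows add up to zero, this happens if and only if
the flow extends to a circulation on $\Gamma^+$, and the extension is unique.
Thus the left kernel of $K_\Gamma[X,Y]$ is isomorphic to the space of
circulations on $\Gamma^+$ which, for each black vertex,
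take a single value on the edges at that vertex.

By planar duality, the circulations on $\Gamma^+$ are the functions
\[ e \longmapsto
\varphi(\text{face to the left of } e) - \varphi(\text{face to the right of } e), \]
where $\varphi$ is an $\FF$-valued function on the faces,
unique up to an additive constant.
Let $f_1, \ldots, f_{2k}$ be the faces at the successive corners of a black vertex,
with indices modulo $2k$.
The edge between $f_i$ and $f_{i+1}$ and the edge between $f_{i+1}$ and $f_{i+2}$
have opposite directions. They therefore carry the same value exactly when
\[ \varphi(f_{i+1}) - \varphi(f_i) = \varphi(f_{i+1}) - \varphi(f_{i+2}),
\quad\text{that is,}\quad \varphi(f_i) = \varphi(f_{i+2}). \]
Let $c$ be the number of classes of the equivalence relation on faces
generated by $f_i \sim f_{i+2}$ at all black vertices.
The left kernel has dimension $c - 1$, whatever the field.
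Finally, a nonzero integer determinant which is divisible by no prime is $\pm 1$.
\qed

In the square lattice, the relation $f_i \sim f_{i+2}$
follows a billiard ball moving along diagonals, as in \cite{BL}.
Taking $Z$ empty, we see that the theorem of Deift and Tomei
needs parity for one color only, and survives the removal
of any number of vertices of that color.

\begin{coro}
\label{coro:rows}
If the interior black vertices of $G$ have even degree, then
any matrix formed by a set of rows of $B_G$ has the same rank over all fields.
Equivalently, its nonzero invariant factors all equal $1$.
\end{coro}

{\nobf Proof of Theorem \ref{theo:even}(b):}
Over any field, a submatrix of order equal to the rank is nonsingular
if and only if it lies at the intersection of a row basis and a column basis.
Suppose that $B_G[X,Y]$ has order $r$ and is nonsingular over $\QQ$.
Apply Corollary \ref{coro:rows} to both colors.
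Modulo any prime, $B_G$ still has rank $r$, the rows in $X$ remain independent
and so do the columns in $Y$.
Hence no prime divides $\det B_G[X,Y]$.
\qed

\section{Peeling}
\label{sect:peel}

We start with a consequence of Euler's formula.

\begin{lemma}
\label{lemma:euler}
Let $H$ be a connected simple bipartite plane graph with at least one edge,
and let $\ell$ be the length of the walk around its outer face.
Then $\sum_{v \in H} (4 - \deg_H v) \ge \ell + 4$.
\end{lemma}

{\nobf Proof:}
Let $H$ have $V$ vertices, $E$ edges and $F$ bounded faces.
Then $V - E + F = 1$ and $2E \ge 4F + \ell$,
so $4V - 2E = 4 + 2E - 4F \ge 4 + \ell$.
\qed

For the rest of this section, $G$ is as in Theorem \ref{theo:flag}.
In particular, its interior vertices have degree at least $4$.

\begin{lemma}
\label{lemma:light}
Every nonempty subgraph $H$ of $G$ has a vertex of degree at most $1$,
or an edge joining a vertex of degree $2$ to a vertex of degree at most $3$.
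Here degrees are taken in $H$.
\end{lemma}

{\nobf Proof:}
Suppose not; we may assume that $H$ is connected.
Put $\kappa(v) = \max(0, 4 - \deg_H v)$.
By assumption, $\kappa(u) + \kappa(v) \le 2$ for every edge $uv$ of $H$.
Adding these inequalities along the outer walk of $H$, of length $\ell$,
shows that the sum of $\kappa$ over the vertices of that walk is at most $\ell$.

Let $\bar H$ consist of $H$ and of all vertices and edges of $G$
in the bounded faces of $H$. It is connected and has the same outer walk.
A vertex of $\bar H$ which is not on this walk is interior in $G$
and has all its edges in $\bar H$, so its degree is at least $4$.
Thus $\sum_{v \in \bar H} (4 - \deg_{\bar H} v) \le \ell$,
contradicting Lemma \ref{lemma:euler}.
\qed

The next lemma is a finite form of unique continuation
in nonpositive curvature; compare \cite{KLPS}.

\begin{lemma}
\label{lemma:indep}
The columns of $B_G$ indexed by interior vertices are linearly independent,
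and so are the rows indexed by interior vertices.
\end{lemma}

{\nobf Proof:}
Suppose that $B_G x = 0$, where $x \ne 0$ is supported on interior white vertices.
Let $H$ be formed by the edges meeting the support of $x$.
In $H$, white vertices have degree at least $4$, and
black vertices have degree at least $2$ because $B_G x = 0$.
This contradicts Lemma \ref{lemma:light}. Rows are treated in the same way.
\qed

Let $P$ be a set of vertices of $G$.
A vertex of $P$ is \textit{exposed} if it is a boundary vertex of $G$, or if
it shares a face with a vertex of its own color which is not in $P$.
If the white vertices outside $P$ form a peripheral set,
they still do so after an exposed white vertex is removed from $P$.
The same holds for black vertices.

\begin{lemma}
\label{lemma:exposed}
Every nonempty set $P$ of vertices of $G$ contains an exposed vertex $v$
with at most two neighbors in $P$. These neighbors are also exposed.
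\end{lemma}

{\nobf Proof:}
Suppose that every exposed vertex has at least three neighbors in $P$.
Let $Q$ be the set of vertices outside $P$ with at least two neighbors in $P$.
Let $H$ have vertex set $P \cup Q$ and contain
the edges of $G$ between these vertices which have at least one end in $P$.

Let $v \in P$ be a vertex which is not exposed, so that $v$ is interior.
We claim that any neighbor $u \notin P$ of $v$ is in $Q$.
Take a face along the edge $vu$, necessarily bounded,
and let $v, u, v'$ be consecutive in the walk around it.
Then $v' \ne v$, since otherwise $u$ would be an interior vertex of degree $1$.
Also $v' \in P$, since $v$ is not exposed.
This proves the claim, and gives $\deg_H v \ge 4$.

An exposed vertex has degree at least $3$ in $H$,
and at least $4$ if it has a neighbor in $Q$.
Vertices of $Q$ have degree at least $2$.
Therefore $H$ has minimum degree at least $2$,
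its vertices of degree $2$ lie in $Q$,
and their neighbors have degree at least $4$.
This contradicts Lemma \ref{lemma:light}, so $v$ exists.

Now let $u \in P$ be a neighbor of this vertex $v$.
If the edge $vu$ borders the outer face, then $u$ is exposed.
Otherwise $v$ has degree at least $3$ in $G$: a vertex of degree at most $2$
lies only on the faces along any one of its edges, so it would be interior.
The neighbors of $v$ just before and just after $u$ in cyclic order
are then distinct from each other and from $u$, so one of them is outside $P$.
It has the color of $u$ and shares a face with $u$.
\qed

{\nobf Proof of Theorem \ref{theo:flag}:}
Write $A = B_G$.
For $k = r, r-1, \ldots, 0$ we construct nested sets $X_k$ of $k$ black vertices
and $Y_k$ of $k$ white vertices such that $A[X_k,Y_k]$ is nonsingular
and both sets have peripheral complements in their color classes.

By Lemma \ref{lemma:indep}, there are a row basis $X_r$ and a column basis $Y_r$
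which together contain all interior vertices.
Then $A[X_r,Y_r]$ is nonsingular, and the complements are peripheral
since they consist of boundary vertices.
Label the vertices in these complements with the numbers larger than $r$.

Given $X_k$ and $Y_k$ with $k \ge 1$, apply Lemma \ref{lemma:exposed}
to $P = X_k \cup Y_k$ and expand $\det A[X_k,Y_k]$
along the row or column of the resulting vertex $v$.
Some term is nonzero, so $v$ has a neighbor $u \in P$ with nonzero cofactor.
Give the label $k$ to $u$ and $v$, and remove them to obtain $X_{k-1}$ and $Y_{k-1}$.
Both vertices are exposed, so the complements remain peripheral.

With this labeling, $X_k = [k]$ and $Y_k = [k]$ for $k \le r$.
By Lemmas \ref{lemma:signs} and \ref{lemma:rank},
every minor with column set $[k]$ is $0$, $1$ or $-1$.
Exchanging colors, so is every minor with row set $[k]$.
Minors of order larger than $r$ vanish, and (a) is proved.

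Let $m_k = \det A[[k],[k]] = \pm 1$ for $k \le r$, with $m_0 = 1$.
Gaussian elimination without exchanges runs for $r$ steps and gives $A = L \tD_r U$.
The last $b-r$ columns of $L$ and the last $w-r$ rows of $U$
are those of the identity, and for $k \le r$ and $i, j \ge k$ we have
\[ L_{ik} = \frac{\det A[[k-1] \cup \{i\},\, [k]]}{m_k}, \qquad
U_{kj} = \frac{\det A[[k],\, [k-1] \cup \{j\}]}{m_{k-1}}. \]
By (a), $L$ and $U$ are ternary, with diagonal entries $\pm 1$.

Let $y$ be the $i$-th row of $L^{-1}$ and put $k = \min(i-1,r)$.
Then $y_i = 1$ and $y$ is supported on $[k] \cup \{i\}$.
The vector $yA$ is the $i$-th row of $\tD_r U$, so its first $k$ entries vanish.
By Cramer's rule,
\[ y_j = \pm \det A[([k] \smallsetminus \{j\}) \cup \{i\},\, [k]] / m_k,
\qquad j \le k, \]
which is a flag minor up to sign.
Similarly, let $x$ be the $j$-th column of $U^{-1}$ and put $k = \min(j-1,r)$.
Then $x_j = \pm 1$, $x$ is supported on $[k] \cup \{j\}$,
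and the first $k$ entries of $Ax$ vanish.
The entries $x_1, \ldots, x_k$ are thus, up to sign, minors with row set $[k]$.
This proves (b).
\qed

\section{Contraction}
\label{sect:contract}

Lemma \ref{lemma:light} may fail when $G$ has interior vertices of degree $2$.
For Theorem \ref{theo:even}(a) we use such vertices as pivots,
and work in the class of alternating maps.

\begin{lemma}
\label{lemma:cancel}
Let $e$ and $e'$ be oppositely directed edges with the same ends
in an alternating map $\Gamma$.
After deleting $e$ and $e'$, the remaining graph can be redrawn
as an alternating map. The matrix $K_\Gamma$ does not change.
\end{lemma}

{\nobf Proof:}
Choose one of the two disks bounded by $e \cup e'$.
Reflect its contents, keeping the two ends fixed, and delete $e$ and $e'$.
At vertices inside the disk the cyclic order is reversed,
which preserves alternation.
At a colored end of $e$, the cyclic order $(e, \sigma, e', \sigma')$
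becomes $(\bar\sigma, \sigma')$, where $\bar\sigma$ is $\sigma$ reversed.
The alternating sequence $\sigma$ has even length.
So $\bar\sigma$ is either empty, or starts with the direction of $e$
and ends with that of $e'$, and the new order alternates.
The contributions of $e$ and $e'$ to $K_\Gamma$ add up to zero.
\qed

A map is \textit{simple} if any two colored vertices are joined by at most one edge.
A simple map is \textit{reduced} if no colored vertex is isolated
or has two oppositely directed legs.
A \textit{quadrilateral} is a cycle through four colored vertices.
Its sign is the product of the signs of its edges,
and its \textit{inside} is the side not containing the root.

\begin{lemma}
\label{lemma:pivot}
A reduced alternating map $\Gamma$ with at least one colored vertex
has a colored vertex of degree $2$ which lies on no negative quadrilateral.
\end{lemma}

{\nobf Proof:}
Degrees of colored vertices are even and positive,
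so any such degree below $4$ equals $2$.

Suppose first that there are no negative quadrilaterals.
Let $H$ be a component of $\Gamma - o$,
and regard the face of $H$ containing $o$ as its outer face.
Two legs which are consecutive at a colored vertex have opposite directions,
so they do not occur.
Hence $H$ has an edge, and each of the $\ell$ corners of its outer face
contains at most one leg.
Lemma \ref{lemma:euler} gives $\sum_{v \in H} (4 - \deg_\Gamma v) \ge 4$,
and some vertex has degree $2$.

Otherwise, let $C$ be a negative quadrilateral with the fewest vertices inside.
Some edge leaves $C$ towards its inside.
Indeed, if not, the two edges of $C$ at each of its black vertices
would have opposite signs, and $C$ would be positive.
Let $n$ be the number of vertices on or inside $C$.
The part of $\Gamma$ on or inside $C$ is simple, planar and bipartite,
so its degrees add up to at most $4n - 8$.
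The vertices of $C$ contribute at least $9$,
which leaves less than $4(n-4)$ for the others.
Thus some vertex $v$ inside $C$ has degree $2$.

Suppose that $v$ lies on a negative quadrilateral $C' = v z v' z'$.
The vertices $z$ and $z'$ are on or inside $C$.
If $v'$ is too, then $C'$ lies on or inside $C$, because $C$ has no chords.
It then has fewer vertices inside than $C$, a contradiction.
If $v'$ is outside $C$, then $z$ and $z'$ are opposite vertices of $C$.
The path $z v z'$ cuts $C$ into two quadrilaterals whose signs have product $-1$.
One of them is negative, and this again contradicts the choice of $C$.
\qed

{\nobf Proof of Theorem \ref{theo:even}(a):}
Signs of rows and columns can be absorbed in $L$ and $U$.
By Lemma \ref{lemma:signs}, it therefore suffices to factor $K_\Gamma$
for every simple alternating map $\Gamma$.
We use induction on the number of colored vertices;
if there are none, there is nothing to prove.
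Remove opposite pairs of legs by Lemma \ref{lemma:cancel}.
Isolated colored vertices give zero rows or columns, which can be labeled last.
We may thus assume that $\Gamma$ is reduced.

Take the vertex given by Lemma \ref{lemma:pivot}.
Transposing if necessary, assume that it is a black vertex $\beta$.
Its two edges are not both legs, so it has a white neighbor $\omega$.
Label $\beta$ and $\omega$ first and write
\[ K_\Gamma = \begin{pmatrix} \epsilon & u \\ l & K_0 \end{pmatrix},
\qquad \epsilon = \pm 1, \qquad K' = K_0 - \epsilon\, l u. \]
Here $l$ and $u$ are ternary.
We claim that $K' = K_{\Gamma'}$ for a simple alternating map $\Gamma'$
with two fewer colored vertices.

If the other edge at $\beta$ is a leg, then $u = 0$.
Contract both edges at $\beta$ into the root and delete the resulting loops.
The other edges at $\omega$ become legs, and we obtain the required $\Gamma'$.

Otherwise $\beta$ has a second white neighbor $\omega'$, and
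$K_\Gamma(\beta,\omega') = -\epsilon$.
So $K'$ is obtained from $K_0$ by adding $l$ to the column of $\omega'$.
This is the matrix of the map in which the path $\omega \beta \omega'$
is contracted to a single white vertex.
At one end of the path, the remaining edges form an alternating sequence
which starts and ends with incoming edges;
at the other end, it starts and ends with outgoing edges.
Hence the contracted map is alternating.
A double edge between colored vertices arises exactly
from a common neighbor $\beta' \ne \beta$ of $\omega$ and $\omega'$.
The quadrilateral $\beta \omega \beta' \omega'$ is positive,
so $K_\Gamma(\beta',\omega) = -K_\Gamma(\beta',\omega')$
and the two edges are oppositely directed.
Removing all such pairs by Lemma \ref{lemma:cancel} gives $\Gamma'$,
and proves the claim.

By induction, the remaining vertices can be labeled so that
$K' = L' \tD_{s} U'$ with ternary factors, where $s = \rank K'$. Then
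\[ K_\Gamma =
\begin{pmatrix} 1 & 0 \\ \epsilon\, l & L' \end{pmatrix}
\tD_{s+1}
\begin{pmatrix} \epsilon & u \\ 0 & U' \end{pmatrix} \]
is the required factorization.
\qed

Two small graphs show why parity matters.
For three quadrilateral faces around a black vertex of degree $3$,
the rows of $B_G$ are $(1,1,1)$, $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$.
The last three have determinant $2$.
So a single odd interior vertex can destroy
Theorems \ref{theo:flag}(a) and \ref{theo:even}(b).
For the graph of the cube, which has odd interior vertices of both colors,
$|\det B_G| = 3$. In that case Corollary \ref{coro:rows}
and Theorem \ref{theo:even}(a) fail as well.

\section{Small eigenvalues}
\label{sect:gap}

Let $G$ be as in Theorem \ref{theo:flag}, and let $M = B_G[X_r,Y_r]$,
with $X_r$ and $Y_r$ as in its proof.
The \textit{depth} $d(\omega)$ of a white vertex is the least $m$ for which there is
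a chain $\omega = z_0, z_1, \ldots, z_m = o$, with $z_0, \ldots, z_{m-1}$ white,
whose consecutive terms lie on a common face.
White boundary vertices are those of depth $1$.

\begin{lemma}
\label{lemma:depth}
$|M^{-1}(\omega,\beta)| \le d(\omega)$ for all $\omega \in Y_r$ and $\beta \in X_r$.
\end{lemma}

{\nobf Proof:}
Changing signs of rows and columns, assume that $M = K_\Gamma[X_r,Y_r]$
with $\Gamma$ as in Lemma \ref{lemma:signs}.
Let $x$ be the column of $M^{-1}$ indexed by $\beta$,
extended by zero to the other white vertices and to $o$.
It suffices to show that $|x(z) - x(z')| \le 1$
for consecutive terms $z, z'$ of a shortest chain from $\omega$ to $o$.

Such a chain uses the outer face of $G$ only in its last step,
so $z$ and $z'$ lie on a common face of $\Gamma$.
In that face add a black vertex $\beta'$ with edges $z' \to \beta' \to z$.
The new map alternates at every black vertex.
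The white vertices outside $Y_r$ are boundary vertices of $G$
and still share faces with $o$, so they form a peripheral set.
Replacing the row of $\beta$ in $M$ by the row of $\beta'$
gives a matrix with determinant $(x(z) - x(z')) \det M$.
By Lemma \ref{lemma:rank} this number is $0$, $1$ or $-1$, and $\det M = \pm 1$.
\qed

{\nobf Proof of Theorem \ref{theo:gap}:}
We may assume that $N \ge 2$ and $w \le b$, so that $r \le w \le N/2$.
The disk $\Delta$ is simply connected and has four squares at each interior vertex,
so it can be developed onto the square lattice.
This gives a function from the vertices of the dual graph to $\ZZ^2$
which sends the four diagonal neighbors of each interior vertex
to the four diagonal neighbors of its image.

Let $\omega$ be a white vertex of depth $d$.
Any vertex reached from $\omega$ in at most $d-2$ diagonal steps is interior.
Hence every path of at most $d-1$ diagonal steps in $\ZZ^2$
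starting at the image of $\omega$ lifts to $\Delta$.
These paths have $d^2 + (d-1)^2$ distinct endpoints,
all of them images of white vertices, so $d \le \sqrt{w}$.

By Lemma \ref{lemma:depth}, the Frobenius norm of $M^{-1}$
is at most $r \sqrt{w} \le (N/2)^{3/2}$.
The smallest singular value of $M$ is thus at least $(N/2)^{-3/2}$.
Since $M$ is an $r \times r$ submatrix of $B_\Delta$,
the $r$-th largest singular value of $B_\Delta$ satisfies the same bound.
The nonzero eigenvalues of the adjacency matrix are, up to sign,
the $r$ nonzero singular values of $B_\Delta$, and the inequality follows.

For the $(n-1) \times n$ rectangle we have $N = n(n-1)$, and the eigenvalues are
$2\cos\frac{j\pi}{n} + 2\cos\frac{k\pi}{n+1}$
for $1 \le j \le n-1$ and $1 \le k \le n$.
The choice $j = 1$, $k = n$ gives a nonzero eigenvalue with
\[ |\lambda| = 2\cos\frac{\pi}{n+1} - 2\cos\frac{\pi}{n} \sim 2\pi^2 N^{-3/2}
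\qquad (n \to \infty), \]
so the exponent is optimal.
\qed

\begin{thebibliography}{9}

\bibitem{BL} G.~T.~Barkley and R.~I.~Liu,
\textit{Channels, billiards, and perfect matching 2-divisibility},
arXiv:1911.08102.

\bibitem{DT} P.~A.~Deift and C.~Tomei,
\textit{On the determinant of the adjacency matrix for a planar sublattice},
J. Combin. Theory Ser. B 35 (1983), 278--289.

\bibitem{H} D.~J.~Hemmer,
\textit{Billiard orbits in Young diagrams: medial links, bicycle spaces,
and domino tilings}, arXiv:2609.16533.

\bibitem{Ka} T.~Kawamura,
\textit{Integral region choice problems on link diagrams}, arXiv:2103.16167.

\bibitem{KLPS} S.~Klassert, D.~Lenz, N.~Peyerimhoff and P.~Stollmann,
\textit{Elliptic operators on planar graphs: unique continuation for
eigenfunctions and nonpositive curvature}, arXiv:math-ph/0410022.

\bibitem{ST} N.~C.~Saldanha and C.~Tomei,
\textit{Cut-and-paste of quadriculated disks and arithmetic properties
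of the adjacency matrix}, arXiv:0904.4814.

\bibitem{TV} C.~Tomei and T.~Vieira,
\textit{The kernel of the adjacency matrix of a rectangular mesh},
arXiv:math/0201211.

\bibitem{Tu} W.~T.~Tutte,
\textit{The dissection of equilateral triangles into equilateral triangles},
Proc. Cambridge Philos. Soc. 44 (1948), 463--482.

\end{thebibliography}

\end{document}
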